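\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand*{\eqdef}{\stackrel{\mbox{\normalfont\tiny def}}{=}}
\newcommand*{\Z}{\mathbb{Z}}
\DeclareMathOperator{\LCS}{LCS}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\ind{\llbracket}{\rrbracket}

\title{Sharp bounds for the most frequent subsequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_k(n)$ be the least possible number of occurrences of the most frequent subsequence in a word of length $n$ over an alphabet of size $k$. We prove that $M_k(n)^{k/n}=\Theta\bigl(k^{1/4}/\sqrt{\log k}\bigr)$ for all $n\geq k\log_2 k$. This improves both the lower and the upper bound of Bukh and Saatashvili, and closes the gap between them.
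\end{abstract}

\section*{Introduction}
For words $v$ and $w$, denote by $M(v,w)$ the number of ways to choose positions in $w$ that spell $v$ when read from left to right. For instance, $M(\textsc{ana},\textsc{banana})=4$. This paper is about how rare the most frequent subsequence of a word can be, that is, about the quantities
\[
  M(w)\eqdef\max_v M(v,w)\qquad\text{and}\qquad M_k(n)\eqdef\min_{w\in[k]^n}M(w),
\]
where $[k]\eqdef\{1,\dotsc,k\}$.

The problem is due to Fang \cite{fang}, who showed that $M_k(n)^{1/n}$ tends to a limit $\mu_k$, and that $1+1/k\leq\mu_k\leq\sqrt{1+\sqrt2}$ for $k\geq 2$. For large $k$, the best earlier bounds that we know of are those of Bukh and Saatashvili \cite[Theorem 2]{bs}. They state that
\begin{equation}\label{eq:old}
  \frac{k^{1/4}}{C\log^2k}\leq M_k(n)^{k/n}\leq Ck^{1/4}\qquad\text{for }n\geq Ck\log k,
\end{equation}
where $C$ is a constant.

We determine the order of magnitude of $M_k(n)^{k/n}$. It turns out that neither side of \eqref{eq:old} is sharp. All logarithms in this paper are to base $2$.

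\begin{theorem}\label{thm:main}
For some absolute constant $C$, all integers $k\geq2$ and $n\geq k\log k$ satisfy
\[
  \frac1C\cdot\frac{k^{1/4}}{\sqrt{\log k}}\leq M_k(n)^{k/n}\leq C\cdot\frac{k^{1/4}}{\sqrt{\log k}}.
\]
In particular, $(\mu_k)^k=\Theta\bigl(k^{1/4}/\sqrt{\log k}\bigr)$.
\end{theorem}

The upper bound holds for every $n\geq1$. For the lower bound, the condition on $n$ is of the right order: the bound fails for multiples $n$ of $k$ with $n=o(k\log k)$, as we show at the end of the paper. We have not tried to optimize $C$.

Both proofs build on \cite{bs}. As there, the lower bound combines the supermultiplicativity of $M$ with an inequality of Beame and Huynh-Ngoc \cite{bh} on three permutations. The new step is to cut the word where the value of $M$ on its prefixes doubles, and to average over triples of successive occurrences of a symbol. For the upper bound, we take from \cite{bs} the idea of concatenating signed lexicographic permutations (see \cite{bbh,bz} for earlier constructions of permutations with short common subsequences), as well as a way of encoding occurrences. The new steps are a family of such sequences of permutations with an adjustable parameter, and an interleaving of about $\log^2k$ of them. The proofs are self-contained and use no computer search.

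\section{Basic definitions}
The length of a word $w$ is $\abs{w}$, and its symbols are $w\ind{1},\dotsc,w\ind{\abs{w}}$. A \emph{subword} of $w$ is a word of the form $w\ind{a,b}\eqdef w\ind{a}\dotsb w\ind{b}$; it is empty if $b=a-1$. Juxtaposition stands for concatenation. A word that lists the elements of a set without repetition is a \emph{permutation} of that set.

Following \cite{bs}, we call a strictly increasing $f\colon[\abs{v}]\to[\abs{w}]$ a \emph{map} from $v$ to $w$ if $w\ind{f(t)}=v\ind{t}$ for all $t$. So, $M(v,w)$ counts the maps from $v$ to $w$, and it equals $1$ when $v$ is empty. If a map exists, then $v$ is a \emph{subsequence} of $w$, and we write $v\prec w$. The greatest length of a common subsequence of $w_1,\dotsc,w_r$ is $\LCS(w_1,\dotsc,w_r)$.

We need three simple facts, of which the first appears in \cite{fang}.

\begin{observation}\label{obs:basic}
Let $w,w'$ be words, and let $\alpha$ be a symbol.
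\begin{enumerate}[label=\alph*)]
\item $M(ww')\geq M(w)M(w')$. Hence, $M_k(n+n')\geq M_k(n)M_k(n')$.
\item If $w'\prec w$, then $M(w')\leq M(w)$.
\item $M(w\alpha)\leq2M(w)$.
\end{enumerate}
\end{observation}
\begin{proof}
A map from $v$ to $w$ and a map from $v'$ to $w'$ combine into a map from $vv'$ to $ww'$, which gives (a). Composing with a fixed map from $w'$ to $w$ gives (b). For (c), at most $M(w)$ maps from a given word to $w\alpha$ use the last position, and at most $M(w)$ avoid it.
\end{proof}

\section{Proof of the lower bound in Theorem \ref{thm:main}}
Fix $w\in[k]^n$. Define the \emph{level} of a position $x\in[n]$ by
\[
  \lambda(x)\eqdef\bigl\lfloor\log M(w\ind{1,x})\bigr\rfloor,
\]
and put $H\eqdef\lambda(n)$. The function $\lambda$ is nondecreasing, with values in $\{0,\dotsc,H\}$. Our aim is to show that $H$ is large.

\begin{observation}\label{obs:level}
If $x\leq y$, then $M(w\ind{x,y})\leq2^{\lambda(y)-\lambda(x)+2}$.
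\end{observation}
\begin{proof}
By parts (a) and (c) of Observation \ref{obs:basic},
\[
  M(w\ind{x,y})\leq\frac{M(w\ind{1,y})}{M(w\ind{1,x-1})}\leq\frac{2M(w\ind{1,y})}{M(w\ind{1,x})}\leq\frac{2\cdot2^{\lambda(y)+1}}{2^{\lambda(x)}}.\qedhere
\]
\end{proof}

Next is the inequality of Beame and Huynh-Ngoc \cite{bh}, in the form given in \cite[Lemma 7]{bs}. We recall its short proof.

\begin{lemma}\label{lem:bh}
Any three permutations $\pi_1,\pi_2,\pi_3$ of a finite set $X$ satisfy
\[
  \abs{X}\leq\LCS(\pi_1,\pi_2)\LCS(\pi_2,\pi_3)\LCS(\pi_1,\pi_3).
\]
\end{lemma}
\begin{proof}
Label each $\alpha\in X$ with three positive integers: for each pair of the permutations, the greatest length of their common subsequence ending in $\alpha$. Two distinct elements are ordered alike by some pair of the permutations, and their labels differ in the corresponding entry. The number of possible labels is at most the product on the right.
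\end{proof}

A \emph{triple} consists of positions $x<y<z$ that are three successive occurrences of one symbol in $w$. Each of the three entries determines the triple. The \emph{type} of the triple is $(\lambda(x),\lambda(y),\lambda(z))$, and its \emph{span} is $\lambda(z)-\lambda(x)$.

\begin{lemma}\label{lem:span}
There are at most $64(H+1)(d+1)4^d$ triples of span $d$.
\end{lemma}
\begin{proof}
Let $X$ be the set of triples of a given type $(a,b,c)$, where $c-a=d$. We may assume that $X$ is nonempty. Sort $X$ by the first, the second and the third entry, to obtain permutations $\pi_1,\pi_2,\pi_3$ of $X$.

Suppose that the triples $(x_t,y_t,z_t)$, for $t\in[r]$, form a common subsequence of $\pi_1$ and $\pi_2$. For each $t=0,1,\dotsc,r$ the positions
\[
  x_1,\dotsc,x_t,y_{t+1},\dotsc,y_r
\]
increase and spell the word $w\ind{x_1}\dotsb w\ind{x_r}$. These $r+1$ sequences are distinct, so $r<M(w\ind{x_1,y_r})\leq2^{b-a+2}$ by Observation \ref{obs:level}. Thus $\LCS(\pi_1,\pi_2)\leq2^{b-a+2}$. In the same way, $\LCS(\pi_2,\pi_3)\leq2^{c-b+2}$ and $\LCS(\pi_1,\pi_3)\leq2^{c-a+2}$. Lemma \ref{lem:bh} gives $\abs{X}\leq64\cdot4^d$.

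Finally, there are at most $H+1$ choices for $a$, and then at most $d+1$ choices for~$b$.
\end{proof}

So, few triples have small span. We compare this with an upper bound on the sum of all spans.

\begin{proposition}\label{prop:lower}
For all $k\geq2$ and $n\geq1$, every $w\in[k]^n$ satisfies
\[
  M(w)\geq k^{-1/2}\left(\frac{k}{4^{17}\log^2k}\right)^{n/(4k)}.
\]
\end{proposition}
\begin{proof}
Let $s$ be the largest nonnegative integer with $s^24^s\leq k$. Then $2^s\leq\sqrt k$, and so $s+1\leq2\log k$. By maximality, $4^s\geq k/(16\log^2k)$. It thus suffices to prove that
\begin{equation}\label{eq:lowergoal}
  M(w)\geq k^{-1/2}\,2^{(s-15)n/(2k)}.
\end{equation}
Since $M(w)\geq1$, we may assume that $s>15$.

There are at least $n-2k$ triples. If a symbol occurs at positions $x_1<\dotsb<x_r$, with $r\geq3$, then the spans of its triples add up to
\[
  \lambda(x_r)+\lambda(x_{r-1})-\lambda(x_2)-\lambda(x_1)\leq2H.
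\]
Sum the inequality $s\leq d+\max(s-d,0)$ over all triples, with $d$ being the span of the triple. By Lemma \ref{lem:span},
\begin{align*}
  s(n-2k)&\leq2kH+64(H+1)\sum_{d=0}^{s-1}(s-d)(d+1)4^d\\
  &\leq(H+1)\Bigl(2k+64s4^s\sum_{j\geq1}j4^{-j}\Bigr)\\
  &\leq2k(H+1)(1+15/s),
\end{align*}
where we used $\sum_{j\geq 1}j4^{-j}=4/9$ and $s4^s\leq k/s$. As $s-15\leq s/(1+15/s)\leq s-1$, it follows that
\[
  H+1\geq\frac{s}{1+15/s}\Bigl(\frac n{2k}-1\Bigr)\geq(s-15)\frac n{2k}-(s-1).
\]
This implies \eqref{eq:lowergoal}, because $M(w)\geq2^H$ and $2^s\leq\sqrt k$.
\end{proof}

If $n\geq k\log k$, then $(k^{-1/2})^{k/n}\geq2^{-1/2}$. The lower bound in Theorem \ref{thm:main} follows.

\section{Proof of the upper bound in Theorem \ref{thm:main}}
Throughout this section, $\ell$ is a positive integer, and
\[
  \rho\eqdef2^{512},\qquad m\eqdef\rho^{20\ell}.
\]
We call the elements of $[\ell]^2$ \emph{cells}. Each cell will have its own alphabet of $m$ symbols, for a total of $\ell^2m$ symbols. We shall concatenate $N$ permutations of the whole alphabet into a word $w$ satisfying $M(w)\leq(800m^{1/4})^N$. Since $\ell$ is proportional to $\log m$, the factor $\ell^2$ in the size of the alphabet is the source of the gain over \eqref{eq:old}.

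For a cell $e=(x,y)$ and an integer $i$, define the \emph{height}
\[
  p_i(e)\eqdef\begin{cases}5\ell i+x&\text{if $i$ is even},\\5\ell i+y&\text{if $i$ is odd}.\end{cases}
\]
The heights play the role of the levels from the preceding section. We first build permutations for a single cell so that the number of maps grows by a factor of at most about $\rho$ per unit of height. We then merge the permutations of all the cells in the order of their heights.

\subsection{Definition and properties of the permutations of one cell}
\paragraph{Definition.}
In this subsection and the next, the cell $e$ is fixed, and we write $p_i=p_i(e)$. The gap $\Delta_i\eqdef p_{i+1}-p_i$ depends only on the parity of $i$, and
\begin{equation}\label{eq:gaps}
  4\ell\leq\Delta_i\leq6\ell,\qquad\Delta_0+\Delta_1=10\ell.
\end{equation}

For $\varepsilon\in\{0,1\}$, let $U_\varepsilon$ consist of all $20$-periodic sequences $\sigma\in\{-1,+1\}^{\Z}$ such that
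\[
  \sigma_{i-1}=-\sigma_i\qquad\text{whenever }i\equiv\varepsilon\pmod2.
\]
This condition splits the residues modulo $20$ into ten pairs, with one free sign for each pair. Hence, $\abs{U_\varepsilon}=2^{10}$. The alphabet of the cell is
\[
  A\eqdef[2^{\Delta_0}]^{U_0}\times[2^{\Delta_1}]^{U_1}.
\]
Its size is $2^{1024\cdot10\ell}=m$. The coordinates of a symbol are indexed by the pairs $c=(\varepsilon,\sigma)$ with $\sigma\in U_\varepsilon$. Fix any linear order on these pairs.

For $i\in\Z$, let $\pi_i$ be the permutation of $A$ in which $\alpha$ comes before $\beta$ if $\sigma_i\alpha_c<\sigma_i\beta_c$, where $c=(\varepsilon,\sigma)$ is the first coordinate with $\alpha_c\neq\beta_c$. This is a lexicographic order with some of the coordinates reversed. Note that $\pi_{i+20}=\pi_i$.

\paragraph{Properties.}
For $S\subset\Z$, write $\Lambda(S)$ for the $\LCS$ of the permutations $\pi_i$ with $i\in S$.

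\begin{proposition}\label{prop:lcs}
Let $S$ be a set of at least two integers that are distinct modulo $20$.
\begin{enumerate}[label=\alph*)]
\item $\Lambda(S)\leq m^{2^{1-\abs{S}}}$.
\item If $i,i+1\in S$, then $\Lambda(S)\leq\rho^{2^{2-\abs{S}}\Delta_i}$. If also $\abs{S}=3$, then $\Lambda(S)\leq m^{3/20}$.
\item If $i,i+1,i+2\in S$, then $\Lambda(S)=1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Call a coordinate $(\varepsilon,\sigma)$ \emph{good} if $\sigma$ is constant on $S$, and let $G_\varepsilon$ be the number of good coordinates with a given $\varepsilon$. If two distinct symbols are ordered alike by all $\pi_i$ with $i\in S$, then the first coordinate in which they differ is good. So, the symbols of a common subsequence have distinct projections to the good coordinates, and
\[
  \Lambda(S)\leq2^{G_0\Delta_0+G_1\Delta_1}.
\]
If two elements of $S$ fall into one of the ten pairs that define $U_\varepsilon$, then $G_\varepsilon=0$. Otherwise, $G_\varepsilon=2^{11-\abs{S}}=512\cdot2^{2-\abs{S}}$. Together with \eqref{eq:gaps}, this gives (a).

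If $i,i+1\in S$, then $G_\varepsilon=0$ for $\varepsilon\equiv i+1\pmod2$. This gives (b), since $\rho^{\Delta_i/2}\leq\rho^{3\ell}=m^{3/20}$. In case (c), both $G_0$ and $G_1$ vanish.
\end{proof}

\subsection{Counting maps within one cell}
We count the maps from a word $u$ to $\pi_i\dotsb\pi_j$, assuming that $u$ already fits into $\pi_i$. The case $j=i+1$ is simple. A map is then determined by the suffix of $u$ that is sent into $\pi_{i+1}$, and this suffix is a subsequence of $\pi_i$ too. By Proposition \ref{prop:lcs}(b),
\begin{equation}\label{eq:onestep}
  M(u,\pi_i\pi_{i+1})\leq\Lambda(\{i,i+1\})+1\leq2\rho^{\Delta_i}\qquad\text{if }u\prec\pi_i.
\end{equation}
Next we treat products of at most one period. The numbers $g_r,h_r,d_r$ in the proof are adapted from \cite[Section 4.2]{bs}.

\begin{lemma}\label{lem:short}
If $u\prec\pi_i$ and $0\leq D\leq19$, then $M(u,\pi_i\dotsb\pi_{i+D})\leq40^Dm^{(3D+2)/16}$.
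\end{lemma}
\begin{proof}
The case $D=0$ is clear, and the case $D=1$ follows from \eqref{eq:onestep} and $\rho^{\Delta_i}\leq m^{3/10}$. Let $D\geq2$ and $j\eqdef i+D$.\medskip

\textsc{Encoding of a map.}
A map from $u$ to $\pi_i\dotsb\pi_j$ is determined by the numbers
\[
  0=g_i\leq g_{i+1}\leq\dotsb\leq g_{j+1}=\abs{u}
\]
such that $u\ind{g_r+1,g_{r+1}}$ is the part of $u$ sent into $\pi_r$. For $i\leq r\leq j$, let $h_r\leq\abs{u}$ be maximal subject to $u\ind{g_r+1,h_r}\prec\pi_r$. Then $h_r\geq g_{r+1}$, and $h_j=\abs{u}$. For $i\leq r<j$, put
\[
  o_r\eqdef u\ind{g_{r+1}+1,h_r},\qquad d_r\eqdef\abs{o_r}=h_r-g_{r+1}.
\]
Since $g_r$ determines $h_r$, and $g_{r+1}=h_r-d_r$, the sequence $d_i,\dotsc,d_{j-1}$ determines the map.\medskip

\textsc{Bounds on $d_r$.}
The word $o_r$ is a subsequence of $\pi_i$ and of $\pi_r$, and the map sends it into $\pi_{r+1}\dotsb\pi_j$. Splitting $o_r$ accordingly, we get
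\begin{equation}\label{eq:always}
  d_r\leq\sum_{q=r+1}^j\Lambda(\{i,r,q\})\qquad\text{for }i\leq r<j.
\end{equation}
Call an index $r\in\{i+1,\dotsc,j-1\}$ a \emph{descent} if $h_r>h_{r+1}$, and an \emph{ascent} otherwise. Since $h_j=\abs{u}$, the index $j-1$ is an ascent. At an ascent, $o_r$ is a prefix of $u\ind{g_{r+1}+1,h_{r+1}}$, and so $o_r\prec\pi_{r+1}$. Thus,
\begin{equation}\label{eq:ascent}
  d_r\leq\Lambda(\{i,r,r+1\})\qquad\text{if $r$ is an ascent}.
\end{equation}
At a descent, $o_{r+1}$ is a subword of $u\ind{g_r+1,h_r}$, and so $o_{r+1}\prec\pi_r$. The argument for \eqref{eq:always} then gives
\begin{equation}\label{eq:descent}
  d_{r+1}\leq\sum_{q=r+2}^j\Lambda(\{i,r,r+1,q\})\qquad\text{if $r$ is a descent}.
\end{equation}

\textsc{The count.}
Fix the set of descents; there are at most $2^D$ choices. Going from left to right, partition $\{i+1,\dotsc,j-1\}$ into segments as follows. If $r$ is the first unused index, take $\{r\}$ when $r$ is an ascent, and $\{r,r+1\}$ when $r$ is a descent.

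The integers $i,\dotsc,j$ are distinct modulo $20$, so Proposition \ref{prop:lcs} applies to all the terms above. Each sum has at most $19$ terms. From \eqref{eq:always} we get $d_i\leq19m^{1/2}$. For the segments we get the following.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
Segment&Bounds&From&Prop.\ \ref{prop:lcs}\\\hline
$\{i+1\}$&$d_{i+1}\leq1$&\eqref{eq:ascent}&(c)\\
$\{i+1,i+2\}$&$d_{i+1}\leq19m^{3/20}$, \ $d_{i+2}\leq19$&\eqref{eq:always}, \eqref{eq:descent}&(b), (c)\\
$\{r\}$, $r>i+1$&$d_r\leq m^{3/20}$&\eqref{eq:ascent}&(b)\\
$\{r,r+1\}$, $r>i+1$&$d_r\leq19m^{1/4}$, \ $d_{r+1}\leq19m^{1/8}$&\eqref{eq:always}, \eqref{eq:descent}&(a)
\end{tabular}
\end{center}
Hence, on a segment of size $t$, the $d$'s can be chosen in at most $20^tm^{3(t-1)/16}$ ways if it is the first segment, and in at most $20^tm^{3t/16}$ ways otherwise. The sizes of the segments add up to $D-1$. So, the number of maps is at most
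\[
  2^D\cdot20m^{1/2}\cdot20^{D-1}m^{3(D-2)/16}=40^Dm^{(3D+2)/16}.\qedhere
\]
\end{proof}

The next lemma is the only fact about the permutations $\pi_i$ that is used later.

\begin{lemma}\label{lem:cell}
If $u\prec\pi_i$ and $j\geq i$, then
\[
  M(u,\pi_i\dotsb\pi_j)\leq\theta_{j-i}\,40^{j-i}\rho^{p_j-p_i},\qquad\text{where }\theta_D\eqdef\begin{cases}1&\text{if }D\leq2,\\1/\ell&\text{if }D\geq3.\end{cases}
\]
\end{lemma}
\begin{proof}
Put $D\eqdef j-i$. The case $D=0$ is clear, and the case $D=1$ is \eqref{eq:onestep}. The case $D=2$ follows from Lemma \ref{lem:short}, as $\rho^{p_{i+2}-p_i}=m^{1/2}$.

For $D\geq3$, we claim that
\begin{equation}\label{eq:long}
  M(u,\pi_i\dotsb\pi_j)\leq40^Dm^{(4D-1)/16}.
\end{equation}
If $D\leq19$, this follows from Lemma \ref{lem:short} and $3D+2\leq4D-1$. Otherwise, write $D=20q+D'$ with $q\geq1$ and $0\leq D'\leq19$. By periodicity, $\pi_i\dotsb\pi_j$ consists of $q$ copies of $\pi_i\dotsb\pi_{i+19}$ followed by $\pi_i\dotsb\pi_{i+D'}$. Since $\abs{u}\leq m$, there are at most $(2m)^q$ ways to cut $u$ into $q+1$ possibly empty subwords. Each of these is a subsequence of $\pi_i$, so Lemma \ref{lem:short} applies to it. Therefore,
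\begin{align*}
  M(u,\pi_i\dotsb\pi_j)&\leq(2m)^q\bigl(40^{19}m^{59/16}\bigr)^q\,40^{D'}m^{(3D'+2)/16}\\
  &\leq40^Dm^{(75q+3D'+2)/16}.
\end{align*}
As $75q+3D'+2\leq80q+4D'-1$, this proves \eqref{eq:long}.

Finally, $p_j-p_i\geq5\ell D-\ell$, and so
\[
  \rho^{p_j-p_i}\geq m^{D/4-1/20}=m^{1/80}\cdot m^{(4D-1)/16}.
\]
The lemma follows, since $m^{1/80}=2^{128\ell}\geq\ell$.
\end{proof}

\subsection{Interleaving the cells}
\paragraph{Breaking ties.}
Many cells share the same height, and the order in which they are written matters. We use an order in which nearby integers are far apart. Let $\tau$ be the permutation of $[\ell]$ that lists the integers $z$ in the increasing order of the fractional part of $z\sqrt2$, and let $\bar\tau$ be $\tau$ read backwards.

\begin{lemma}\label{lem:order}
If $z_1\dotsb z_T$ is a subsequence of $\tau$ or of $\bar\tau$, then $\sum_{s=1}^{T-1}\rho^{-\abs{z_{s+1}-z_s}}\leq1$.
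\end{lemma}
\begin{proof}
We use the classical estimate $\abs{d\sqrt2-q}\geq1/(4d)$, valid for all integers $d\geq1$ and $q$. To see it, note that $\abs{2d^2-q^2}\geq1$, and that $\abs{d\sqrt2+q}\leq4d$ whenever $\abs{d\sqrt2-q}\leq1$.

So, if $d=\abs{z_{s+1}-z_s}$, then the fractional parts of $z_s\sqrt2$ and $z_{s+1}\sqrt2$ differ by at least $1/(4d)\geq\rho^{-d}$. These differences add up to at most $1$, because the fractional parts form a monotone sequence in $[0,1)$.
\end{proof}

\paragraph{Definition of the word.}
Take disjoint copies of the alphabets of the $\ell^2$ cells, and let $\Sigma$ be their union. Write $\pi_i^e$ for the permutation $\pi_i$ of the cell $e$.

For $i\in\Z$ and $t\in[\ell]$, the \emph{block} $B_{i,t}$ is the concatenation, over $z\in[\ell]$, of the words
\[
  \pi_i^{(t,z)}\quad\text{if $i$ is even},\qquad\qquad\pi_i^{(z,t)}\quad\text{if $i$ is odd}.
\]
Here $z$ runs in the order $\tau$ if $i\equiv0,1\pmod4$, and in the order $\bar\tau$ if $i\equiv2,3\pmod4$. We call $z$ the \emph{running coordinate} of the block. The word $\Pi_i\eqdef B_{i,1}B_{i,2}\dotsb B_{i,\ell}$ is a permutation of $\Sigma$. For $N\geq1$, set
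\begin{equation}\label{eq:w}
  w\eqdef\Pi_0\Pi_1\dotsb\Pi_{N-1}.
\end{equation}
In other words, $w$ scans the grid of cells by rows and by columns in turn.

If a position $a$ of $w$ lies in the block $B_{i,t}$, we define its \emph{round} $\iota(a)\eqdef i$ and its \emph{height} $p(a)\eqdef5\ell i+t$. The following properties are immediate from the definitions.

\begin{observation}\label{obs:w}
Let $a,b$ be positions of $w$.
\begin{enumerate}[label=\alph*)]
\item If the symbol $w\ind{a}$ belongs to the cell $e$, then $p(a)=p_{\iota(a)}(e)$.
\item If $a<b$, then $p(b)-p(a)\geq0$. This difference is at least $1$ if $a$ and $b$ lie in different blocks, and at least $4\ell$ if they lie in different rounds.
\item Two cells that share a block of $\Pi_i$ appear in $\Pi_{i+2}$ in the opposite order.
\end{enumerate}
\end{observation}

\paragraph{A weighted count of maps.}
Put $\Phi(a)\eqdef400^{\iota(a)}\rho^{p(a)}$. For a nonempty word $v$ and a position $a$ of $w$, define
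\[
  Z(v,a)\eqdef\sum_f\frac{\Phi(a)}{\Phi(f(\abs{v}))},
\]
where the sum is over the maps $f$ from $v$ to $w$ with $f(1)=a$.

\begin{lemma}\label{lem:weighted}
For every nonempty word $v$ over $\Sigma$ and every position $a$, we have $Z(v,a)\leq2$.
\end{lemma}
\begin{proof}
We use induction on $\abs{v}$. If $\abs{v}=1$, then $Z(v,a)\leq1$. Let $\abs{v}\geq2$. We may assume that $w\ind{a}=v\ind{1}$. Put $i\eqdef\iota(a)$, and let $B$ be the block containing $a$.

Let $u$ be the longest proper prefix of $v$ such that $u\prec B$; it is nonempty. Write $u=u_1\dotsb u_T$, where $u_s\prec\pi_i^{e_s}$ are nonempty words, and $e_1,\dotsc,e_T$ are distinct cells that appear in $B$ in this order. Then $T\leq\ell$, and $p_i(e_s)=p(a)$ for all $s$. The running coordinates $z_1,\dotsc,z_T$ of these cells form a subsequence of $\tau$ or of $\bar\tau$. For $s\in[T]$, put
\[
  n_s\eqdef\abs{u_1\dotsb u_s},\qquad v_s\eqdef v\ind{n_s+1,\abs{v}}.
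\]
Each $v_s$ is nonempty and shorter than $v$, so the induction hypothesis applies to it.

We split the maps $f$ with $f(1)=a$ into two cases, and show that each case contributes at most $1$ to $Z(v,a)$. We use throughout that a position of $w$ is determined by its symbol and its round.\medskip

\textbf{Case 1:} $\iota(f(n_T+1))=i$.

Suppose that there are such maps. They all agree on $[n_T+1]$; let $b\eqdef f(n_T+1)$. Their contribution is at most $\rho^{p(a)-p(b)}Z(v_T,b)$. If $\abs{v_T}=1$, this is at most $1$. Otherwise, $v\ind{1,n_T+1}$ is a proper prefix of $v$, and the maximality of $u$ shows that $b$ is not in $B$. By Observation \ref{obs:w}(b), the contribution is then at most $2/\rho\leq1$.\medskip

\textbf{Case 2:} $\iota(f(n_T+1))>i$.

Let $s\in[T]$ be the least index with $\iota(f(n_s+1))>i$, and put
\[
  j\eqdef\iota(f(n_s)),\qquad j'\eqdef\iota(f(n_s+1)).
\]
Then $i\leq j\leq j'$ and $j'>i$. Sort the maps into classes according to $(s,j,j')$.

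Consider a nonempty class. The position $b\eqdef f(n_s+1)$ is the same for all its maps. By minimality of $s$, the prefix $u_1\dotsb u_{s-1}$ is sent into round $i$, and so in a unique way. The word $u_s$ is sent into the rounds $i,\dotsc,j$, and hence into $\pi_i^{e_s}\dotsb\pi_j^{e_s}$. By Lemma \ref{lem:cell} and the induction hypothesis, the class contributes at most
\begin{align}
  M(u_s,\pi_i^{e_s}\dotsb\pi_j^{e_s})\cdot\frac{\Phi(a)}{\Phi(b)}\cdot Z(v_s,b)
  &\leq\theta_{j-i}\,40^{j-i}\rho^{p_j(e_s)-p(a)}\cdot\frac{\rho^{p(a)-p(b)}}{400^{j'-i}}\cdot2\notag\\
  &\leq2\cdot10^{-(j'-i)}\eta(s,j,j'),\label{eq:class}
\end{align}
where
\[
  \eta(s,j,j')\eqdef\theta_{j-i}\,\rho^{-(p(b)-p_j(e_s))}.
\]
For an empty class, put $\eta(s,j,j')\eqdef0$. In a nonempty class, $p_j(e_s)$ is the height of the position $f(n_s)$, which precedes $b$. So, $p(b)-p_j(e_s)\geq0$, and $\eta(s,j,j')\leq\theta_{j-i}\leq1$.

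We claim that, for every pair $j,j'$,
\begin{equation}\label{eq:eta}
  \sum_{s=1}^{T-1}\eta(s,j,j')\leq1.
\end{equation}
For $s<T$, the symbol at $b$ belongs to the cell $e_{s+1}$. There are four possibilities.
\begin{enumerate}[label=\Roman*)]
\item If $j'>j$, then each term is at most $\rho^{-4\ell}\leq1/\ell$ by Observation \ref{obs:w}(b).
\item If $j'=j\geq i+3$, then each term is at most $\theta_{j-i}=1/\ell$.
\item If $j'=j=i+2$, then each term vanishes. Indeed, in $\Pi_{i+2}$ all symbols of $e_{s+1}$ precede all symbols of $e_s$, by Observation \ref{obs:w}(c).
\item If $j'=j=i+1$, then in a nonempty class
\[
  0\leq p(b)-p_j(e_s)=p_{i+1}(e_{s+1})-p_{i+1}(e_s)=z_{s+1}-z_s.
\]
Hence, $\eta(s,j,j')\leq\rho^{-\abs{z_{s+1}-z_s}}$ for all $s<T$, and Lemma \ref{lem:order} applies.
\end{enumerate}
Since $T\leq\ell$, this proves \eqref{eq:eta}.

Adding the term $s=T$, we get $\sum_{s=1}^T\eta(s,j,j')\leq2$. If $j'=i+D$, then there are $D+1$ choices for $j$. By \eqref{eq:class}, the maps in Case 2 therefore contribute at most
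\[
  4\sum_{D\geq1}(D+1)10^{-D}=\frac{76}{81}<1.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:upper}
The word $w$ in \eqref{eq:w} satisfies $M(w)\leq800^Nm^{N/4-1/5}$.
\end{corollary}
\begin{proof}
All heights lie between $1$ and $5\ell N-4\ell$. So, any two positions $a,b$ satisfy
\[
  \Phi(b)/\Phi(a)\leq400^N\rho^{5\ell N-4\ell}=400^Nm^{N/4-1/5}.
\]
The first symbol of a nonempty word $v$ over $\Sigma$ occurs at $N$ positions of $w$. By Lemma \ref{lem:weighted},
\[
  M(v,w)\leq400^Nm^{N/4-1/5}\sum_aZ(v,a)\leq2N\cdot400^Nm^{N/4-1/5}.
\]
It remains to note that $2N\leq2^N$, and that the empty word occurs once.
\end{proof}

\subsection{Choice of parameters (end of the proof of Theorem \ref{thm:main})}
Given $k\geq2$, let $\ell$ be the least positive integer with $\ell^2\rho^{20\ell}\geq k$. By minimality, $\ell^2m\leq4\rho^{20}k$. On the other hand, $k\leq\ell^2m\leq m^2$, and so $\log k\leq2\log m=20480\ell$. Hence, for an absolute constant $C_0$,
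\begin{equation}\label{eq:m}
  \sqrt k\leq m\leq\frac{C_0k}{\log^2k}.
\end{equation}

Choose any $k$ symbols of $\Sigma$, and delete all the other symbols from $w$. As $w$ is a concatenation of $N$ permutations of $\Sigma$, what remains is a word of length exactly $Nk$ over $k$ symbols. By Observation \ref{obs:basic}(b) and Corollary \ref{cor:upper},
\begin{equation}\label{eq:final}
  M_k(Nk)\leq m^{-1/5}\bigl(800m^{1/4}\bigr)^N\qquad\text{for all }N\geq1.
\end{equation}

Now let $n\geq1$ be arbitrary. Observation \ref{obs:basic}(a) gives $M_k(n)^k\leq M_k(nk)$. Applying \eqref{eq:final} with $N=n$, and then \eqref{eq:m}, we obtain
\[
  M_k(n)^{k/n}\leq800m^{1/4}\leq800C_0^{1/4}\cdot\frac{k^{1/4}}{\sqrt{\log k}}.
\]
This completes the proof of Theorem \ref{thm:main}.

\paragraph{Shorter words.}
For $n=Nk$, inequalities \eqref{eq:m} and \eqref{eq:final} give
\[
  M_k(n)^{k/n}\leq k^{-1/(10N)}\cdot800C_0^{1/4}\cdot\frac{k^{1/4}}{\sqrt{\log k}}.
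\]
If $k\to\infty$ and $N=o(\log k)$, then the first factor tends to $0$. So, the threshold $k\log k$ in Theorem \ref{thm:main} cannot be replaced by any function of smaller order.

\begin{thebibliography}{9}
\bibitem{bbh}
Paul Beame, Eric Blais, and Dang-Trinh Huynh-Ngoc.
\newblock Longest common subsequences in sets of permutations.
\newblock arXiv:0904.1615, 2009.

\bibitem{bh}
Paul Beame and Dang-Trinh Huynh-Ngoc.
\newblock On the value of multiple read/write streams for approximating frequency moments.
\newblock \emph{Electronic Colloquium on Computational Complexity}, Report TR08-024, 2008.

\bibitem{bs}
Boris Bukh and Aleksandre Saatashvili.
\newblock Most frequent subsequences in a word.
\newblock arXiv:2509.22619, 2025.

\bibitem{bz}
Boris Bukh and Lidong Zhou.
\newblock Twins in words and long common subsequences in permutations.
\newblock \emph{Israel Journal of Mathematics}, 213(1):183--209, 2016.

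\bibitem{fang}
Wenjie Fang.
\newblock Maximal number of subword occurrences in a word.
\newblock In \emph{AofA 2024}, volume 302 of \emph{LIPIcs}, article 3, 2024. Full version: arXiv:2406.02971.
\end{thebibliography}

\end{document}
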